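\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\TC}{\mathbf{T}(\mathcal{C})}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\x}{\otimes}
\newcommand{\ov}{\mathbin{\overline{\otimes}}}
\newcommand{\un}{\mathbin{\underline{\otimes}}}

\title{Partially traced categories without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

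\begin{document}
\maketitle

\begin{abstract}
Malherbe, Scott and Selinger proved that a partially traced symmetric
monoidal category embeds in a totally traced one, by a functor that
preserves and reflects the trace. We determine how far the symmetry can
be removed. The theorem holds for all balanced categories, with a
tortile category as the target. For a braided category with no twist and
no yanking axiom, a braided embedding exists if and only if the trace
satisfies one further axiom, a categorical form of the exchange move on
closed braids. Without a braiding the theorem is false, and no finite
list of axioms repairs it: embeddability is undecidable already for
finite monoidal categories with seven objects.
\end{abstract}

\section{Introduction}

Haghverdi and Scott \cite{HS} defined partial traces on symmetric
monoidal categories in their work on the Geometry of Interaction.
Malherbe, Scott and Selinger \cite{MSS} showed that these are exactly the
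operations that symmetric monoidal subcategories inherit from totally
traced categories, and Bagnol \cite{Bag} gave a second proof. Total traces
do not need a symmetry. Joyal, Street and Verity \cite{JSV} defined them
on balanced categories, and every axiom other than yanking makes sense in
an arbitrary monoidal category \cite{Sel}.

This article settles the representation problem for partial traces in
these settings. Theorem~\ref{thm-main} says exactly which partial traces
on a braided category come from a totally traced braided category, and
which come from a tortile category. It implies that every partially traced
balanced category embeds in a tortile category, a common generalization
of the embedding theorems of \cite{MSS} and \cite{JSV}. One would then
like to drop the braiding as well. Theorem~\ref{thm-undec} shows that
this cannot be done, whatever finite list of axioms one adopts.

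The new difficulty in the braided case is that a feedback wire can pass
either over or under its neighbours. The two choices agree when the trace
is defined, but we must also compare them when it is not. They differ by
the exchange move of Birman and Menasco \cite{BM}, and we derive this move
from yanking by adapting an argument of Birman and Wrinkle \cite{BW}. In
the planar case the obstruction is of another kind. It is the one that
arises in amalgamating semigroups, where undecidability was proved by
Sapir \cite{Sap} and Jackson \cite{Jac}.

\section{Background}

We follow the terminology of \cite{JS,Sel}. Categories are small, after
enlarging the universe if necessary. Monoidal functors are strong, and we
write as if monoidal categories and functors were strict. Juxtaposition
denotes composition.

\subsection{Braided and balanced categories}

\begin{definition}
A \emph{braiding} is a natural isomorphism $c_{A,B}:A\x B\to B\x A$ with
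\[
c_{A\x B,C}=(c_{A,C}\x 1_B)(1_A\x c_{B,C}),\qquad
c_{A,B\x C}=(1_B\x c_{A,C})(c_{A,B}\x 1_C).
\]
Its \emph{reverse} $\bar c_{A,B}=c_{B,A}^{-1}$ is again a braiding. A
\emph{twist} is a natural isomorphism $\theta_A:A\to A$ with $\theta_I=1$
and $\theta_{A\x B}=c_{B,A}c_{A,B}(\theta_A\x\theta_B)$. A braided
category with a twist is \emph{balanced}. It is \emph{tortile} (or
\emph{ribbon}) if every object has a dual and
$\theta_{A^*}=(\theta_A)^*$.
\end{definition}

A symmetric monoidal category is a balanced category with $\theta=1$.

\subsection{Traced monoidal categories}

\begin{definition}\label{def-total}
A \emph{right trace} on a monoidal category $\cC$ is a family of functions
$\Tr^U_{A,B}:\cC(A\x U,B\x U)\to\cC(A,B)$ satisfying the following, for
all morphisms of the appropriate types.
\begin{itemize}
\item \textbf{Naturality:}
  $h\,\Tr^U(f)\,g=\Tr^U((h\x 1_U)f(g\x 1_U))$.
\item \textbf{Dinaturality:}
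  $\Tr^U((1_B\x g)f)=\Tr^{U'}(f(1_A\x g))$, for
  $f:A\x U\to B\x U'$ and $g:U'\to U$.
\item \textbf{Strength:} $g\x\Tr^U(f)=\Tr^U(g\x f)$.
\item \textbf{Vanishing I:} $f=\Tr^I(f)$.
\item \textbf{Vanishing II:} $\Tr^U(\Tr^V(f))=\Tr^{U\x V}(f)$.
\end{itemize}
On a balanced category one may also require:
\begin{itemize}
\item \textbf{Yanking:} $\Tr^U(c_{U,U})=\theta_U$ and
  $\Tr^U(c_{U,U}^{-1})=\theta_U^{-1}$.
\end{itemize}
\end{definition}

Every pivotal category has a canonical right trace, formed from the units
and counits of its duals. In particular this applies to tortile
categories, where the canonical trace satisfies yanking. We use the
following converse, in the formulation of \cite[Section 5]{Sel}.

\begin{theorem}[Joyal, Street and Verity \cite{JSV}]\label{thm-jsv}
A balanced category with a right trace that satisfies yanking has a full
and faithful, balanced, trace preserving functor to a tortile category.
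\end{theorem}

\section{Partially traced categories}

\subsection{Partial right traces}

For expressions that may be undefined, $e\sqsubseteq e'$ means that if $e$
is defined, then $e'$ is defined and equal to it. \emph{Kleene equality}
$e\simeq e'$ means that $e\sqsubseteq e'$ and $e'\sqsubseteq e$.

\begin{definition}\label{def-partial}
A \emph{partial right trace} on a monoidal category is a family of partial
functions $\Tr^U_{A,B}$ satisfying the first five axioms of
Definition~\ref{def-total}, read as follows. Naturality and strength hold
with $\sqsubseteq$ in place of $=$. Dinaturality and vanishing~I hold with
$\simeq$. Vanishing~II holds with $\simeq$ whenever $\Tr^V(f)$ is defined.

A \emph{partially traced balanced category} is a balanced category with a
partial right trace for which the two traces in the yanking axiom are
defined and have the stated values.
\end{definition}

For $\theta=1$ this is the definition of Haghverdi and Scott. We call a
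right trace \emph{total} when we wish to stress that it is everywhere
defined.

\begin{definition}
An \emph{embedding} between categories with partial right traces is a
faithful monoidal functor $F$ that preserves and reflects the trace: for
all $f:A\x U\to B\x U$ and $g:A\to B$,
\begin{equation}\label{eq-induced}
\Tr^U(f)=g\quad\Longleftrightarrow\quad \Tr^{FU}(Ff)=Fg.
\end{equation}
\end{definition}

The next proposition is the non-symmetric form of the easy half of the
characterization in \cite{MSS}.

\begin{proposition}\label{prop-sub}
Let $F:\cC\to\cD$ be a faithful monoidal functor, where $\cD$ has a
partial right trace. Then \eqref{eq-induced} defines a partial right trace
on $\cC$, which we call the \emph{induced} trace.
\end{proposition}

\begin{proof}
Naturality is a Kleene equality when $g$ and $h$ are invertible, as one
sees by applying it to their inverses. Together with dinaturality, this
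justifies suppressing the coherence isomorphisms of $F$.

Now $\Tr^U(f)$ is defined exactly when $\Tr^{FU}(Ff)$ is defined and lies
in the image of $\cC(A,B)$. Hence a Kleene equality between two such traces
in $\cD$ implies the corresponding one in $\cC$. This gives dinaturality
and vanishing~I. It also gives vanishing~II, since $\Tr^V(f)=k$ implies
$\Tr^{FV}(Ff)=Fk$. Finally, if $\Tr^U(f)=k$, then the right-hand sides of
naturality and strength have the values $F(hkg)$ and $F(g\x k)$ in $\cD$,
so they have the values $hkg$ and $g\x k$ in $\cC$.
\end{proof}

\subsection{Curls and the exchange axiom}

In this subsection $\cC$ is braided and has a partial right trace. The
\emph{curls} at $U$ are $\kappa_U=\Tr^U(c_{U,U})$ and
$\bar\kappa_U=\Tr^U(c_{U,U}^{-1})$. They may be undefined.

\begin{lemma}\label{lem-curl}
We have $\kappa_I=1$. If $\kappa_U$ and $\kappa_V$ are defined, then
$h\kappa_U=\kappa_Vh$ for every $h:U\to V$, and $\kappa_{U\x V}$ is defined
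and equals $c_{V,U}c_{U,V}(\kappa_U\x\kappa_V)$.
\end{lemma}

\begin{proof}
The first claim is vanishing~I. For the second, naturality and dinaturality
give
\[
h\kappa_U=\Tr^U(c_{U,V}(1_U\x h))=\Tr^V((1_V\x h)c_{U,V})
=\Tr^V(c_{V,V}(h\x 1_V))=\kappa_Vh .
\]
For the third, write
\[
c_{U\x V,U\x V}=(1_U\x c_{U,V}\x 1_V)(c_{U,U}\x c_{V,V})(1_U\x c_{V,U}\x 1_V).
\]
By strength and naturality, its trace over $V$ is defined and equals
\begin{align*}
&(1_U\x c_{U,V})(c_{U,U}\x 1_V)(1_U\x c_{V,U})(1_U\x\kappa_V\x 1_U)\\
&\qquad=(c_{V,U}\x 1_U)(1_V\x c_{U,U})(c_{U,V}\x 1_U)(1_U\x\kappa_V\x 1_U),
\end{align*}
where we used the Yang--Baxter equation. The trace of this over $U$ is
$c_{V,U}(1_V\x\kappa_U)c_{U,V}(1_U\x\kappa_V)$, and vanishing~II finishes
the proof.
\end{proof}

Given $f:A\x U\to B\x U$ and an object $W$, there are two ways of leading
the wire $U$ past $W$, over and under. They give two morphisms
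$A\x W\x U\to B\x W\x U$:
\begin{equation}\label{eq-ou}
\begin{aligned}
f^{o}_W&=(1_B\x c_{U,W})(f\x 1_W)(1_A\x c_{U,W}^{-1})
 &&=(c_{B,W}^{-1}\x 1_U)(1_W\x f)(c_{A,W}\x 1_U),\\
f^{u}_W&=(1_B\x c_{W,U}^{-1})(f\x 1_W)(1_A\x c_{W,U})
 &&=(c_{W,B}\x 1_U)(1_W\x f)(c_{W,A}^{-1}\x 1_U).
\end{aligned}
\end{equation}
In each line, the second expression follows from the first by naturality
of the braiding. Reversing the braiding interchanges the two lines.

\begin{definition}
We consider two further axioms.
\begin{itemize}
\item \textbf{Exchange:} For all $f:A\x U\to B\x U$, $x:X\x V\to A\x W$
  and $y:B\x W\to Y\x V$,
  \[
  \Tr^{V\x U}_{X,Y}\big((y\x 1_U)f^o_W(x\x 1_U)\big)\simeq
  \Tr^{V\x U}_{X,Y}\big((y\x 1_U)f^u_W(x\x 1_U)\big).
  \]
\item \textbf{Double yanking:} For all $U$,
  \[
  \Tr^{U\x U}_{U,U}\big((c_{U,U}^{-1}\x 1_U)(1_U\x c_{U,U})\big)\simeq 1_U.
  \]
\end{itemize}
\end{definition}

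Exchange is vacuous in a symmetric category, where $f^o_W=f^u_W$.

\begin{lemma}\label{lem-nec}
\begin{itemize}
\item[(a)] Every total right trace on a braided category satisfies exchange.
\item[(b)] If $\kappa_U$ and $\bar\kappa_U$ are defined, then double
  yanking at $U$ is equivalent to $\kappa_U\bar\kappa_U=1_U$.
\item[(c)] Both axioms pass to the trace induced along a faithful braided
  functor.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq-ou}, strength and naturality, $f^o_W$ and $f^u_W$ both
have trace $\Tr^U(f)\x 1_W$ over $U$. By naturality and vanishing~II, both
sides of the axiom equal $\Tr^V(y(\Tr^U(f)\x 1_W)x)$.

(b) The trace over the last factor $U$ is
$c_{U,U}^{-1}(1_U\x\kappa_U)=(\kappa_U\x 1_U)c_{U,U}^{-1}$, and the trace
of this is $\kappa_U\bar\kappa_U$. Apply vanishing~II.

(c) This is immediate from \eqref{eq-induced}.
\end{proof}

\subsection{Examples from the Burau representation}

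For a nonzero element $t$ of a field $k$, the Burau representation
$B_n\to GL_n(k)$ lets the braid generator $\sigma_i$ act on the
coordinates $i,i+1$ by
\[
R=\begin{pmatrix}1-t&t\\1&0\end{pmatrix},\qquad\text{so that}\qquad
R^{-1}=\begin{pmatrix}0&1\\t^{-1}&1-t^{-1}\end{pmatrix}.
\]

\subsubsection{A partially traced balanced category}

The images of the groups $B_n$ form a monoidal subcategory of
$(\mathbf{Vect},\oplus)$. It has a braiding with $c_{1,1}=R$, which is not
a symmetry if $t\neq1$. By Proposition~\ref{prop-sub}, it inherits a
partial right trace from the Haghverdi--Scott trace
$f\mapsto f_{11}+f_{12}(1-f_{22})^{-1}f_{21}$, which is defined when
$1-f_{22}$ is invertible \cite{HS}. This formula gives
$\kappa_1=\bar\kappa_1=1$. By Lemma~\ref{lem-curl}, applied to $c$ and to
$\bar c$, all curls are defined, $\bar\kappa_n=\kappa_n^{-1}$, and $\kappa$
is a twist. So this is a partially traced balanced category. It is not
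totally traced, since the identity of the object $1$ has no trace.

\subsubsection{A non-example: exchange can fail}

\begin{proposition}\label{prop-indep}
There is a braided category with a partial right trace that does not
satisfy exchange.
\end{proposition}

\begin{proof}
Let $\phi(\beta)\in\mathbb Z$ be the matrix trace of the Burau matrix of a
braid $\beta$, at $t=-1$ over $\mathbb Q$. It is invariant under
conjugation, and $\phi(\beta\x\beta')=\phi(\beta)+\phi(\beta')$. Let $\cC$
be the product of the braid category with the one-object category
$(\mathbb Z,+)$. Thus its objects are the natural numbers, all morphisms are
endomorphisms, and $\cC(n,n)=B_n\times\mathbb Z$. Put
\[
\Tr^u_{a,a}(\alpha\x\delta,\,k)=(\alpha,\,k+\phi(\delta))
\qquad(\alpha\in B_a,\ \delta\in B_u),
\]
and leave the trace undefined on braids outside the subgroup
$B_a\times B_u$ of $B_{a+u}$.

Naturality, strength and vanishing~I are clear. Dinaturality holds because
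$B_a\times B_u$ is a subgroup and $\phi$ is conjugation invariant. For
vanishing~II, let $\alpha\in B_{a+u}$ and $\delta\in B_v$. Then
$\alpha\x\delta$ lies in $B_a\times B_{u+v}$ if and only if $\alpha$ lies
in $B_a\times B_u$, as one sees by deleting the last $v$ strands. In that
case the two sides agree by additivity of $\phi$.

Now take $A=B=2$, $U=W=1$, $V=3$, $X=Y=0$, and $f=\sigma_1\sigma_2$, $x=1$,
$y=\sigma_2\sigma_1$, each with integer component $0$. Both sides of the
exchange axiom are defined. Multiplying the matrices, we find their values:
\[
\phi(\sigma_2\sigma_1\sigma_3\sigma_1\sigma_2\sigma_3^{-1})=-3,\qquad
\phi(\sigma_2\sigma_1\sigma_3^{-1}\sigma_1\sigma_2\sigma_3)=1.\qedhere
\]
\end{proof}

\section{The completion of a braided partial trace}\label{sec-completion}

Throughout this section, $\cC$ is a strict braided monoidal category with a
partial right trace. We build a totally traced category out of formal
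traces. Formal traces are used in the same way by Katis, Sabadini and
Walters \cite{KSW} and by Bagnol \cite{Bag} in the symmetric case. The idea
of comparing two of them in all contexts is modelled on the congruence
$\hat{\mathcal S}$ on paths in \cite{MSS}.

\subsection{Loops}

\begin{definition}
A \emph{loop} $t:A\to B$ is a pair $(U,f)$ with $f:A\x U\to B\x U$. Its
\emph{value} $\val(t)$ is $\Tr^U(f)$, which may be undefined. A morphism
$f$ of $\cC$ is identified with the loop $(I,f)$. For morphisms $g,h$ and
objects $X,W$, we put
\begin{align*}
h\cdot t\cdot g&=(U,(h\x 1_U)f(g\x 1_U)), & X\x t&=(U,1_X\x f),\\
t\ov W&=(U,f^o_W), & t\un W&=(U,f^u_W).
\end{align*}
For a loop $(U,f):A\x V\to B\x V$, we put $\tr^V(U,f)=(V\x U,f):A\to B$.
\end{definition}

The following are equalities of pairs, for $t:A\to B$ and $k:W\to W'$, and
for $p:A\x V\to B\x V$:
\begin{gather}
\begin{gathered}
h\cdot\tr^V(p)\cdot g=\tr^V((h\x 1_V)\cdot p\cdot(g\x 1_V)),\qquad
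X\x\tr^V(p)=\tr^V(X\x p),\\
\tr^I t=t,\qquad \tr^{Z}\tr^V=\tr^{Z\x V},
\end{gathered}\label{L0}\\
t\ov W=c_{B,W}^{-1}\cdot(W\x t)\cdot c_{A,W},\qquad
t\un W=c_{W,B}\cdot(W\x t)\cdot c_{W,A}^{-1},\label{L1}\\
\begin{gathered}
X\x(t\ov W)=(X\x t)\ov W,\qquad (t\ov W)\ov W'=t\ov(W\x W'),\qquad t\ov I=t,\\
(h\cdot t\cdot g)\ov W=(h\x 1_W)\cdot(t\ov W)\cdot(g\x 1_W),
\end{gathered}\label{L2}\\
(1_B\x k)\cdot(t\ov W)=(t\ov W')\cdot(1_A\x k),\label{L3}\\
(\tr^V p)\ov W=\tr^V\big((1_B\x c_{V,W})\cdot(p\ov W)\cdot(1_A\x c_{V,W}^{-1})\big).
\label{L4}
\end{gather}
Here \eqref{L0} is immediate and \eqref{L1} restates \eqref{eq-ou}. The
others are read off from the first expression for $f^o_W$: use the formula
for $c_{U,W\x W'}$ in \eqref{L2}, naturality of $c$ in \eqref{L3}, and the
formula for $c_{V\x U,W}$ in \eqref{L4}. By reversing the braiding, we see
that \eqref{L2} also holds for $\un$.

\begin{definition}
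A \emph{context} $K$ for loops $A\to B$ consists of objects $W,V,X,Y$ and
morphisms $x:X\x V\to W\x A$ and $y:W\x B\to Y\x V$. It acts by
\[
K[t]=\tr^V(y\cdot(W\x t)\cdot x).
\]
We write $s\approx t$ if $\val K[s]\simeq\val K[t]$ for every context $K$.
\end{definition}

This is an equivalence relation, and it does not depend on the braiding.

\begin{lemma}\label{lem-approx}
\begin{itemize}
\item[(a)] The operations $h\cdot(-)\cdot g$, $X\x(-)$, $\tr^Z$,
  $(-)\ov W$ and $(-)\un W$ preserve $\approx$.
\item[(b)] For a loop $p:A\x Z\to B\x Z'$ and a morphism $h:Z'\to Z$,
  \[ \tr^Z((1_B\x h)\cdot p)\approx\tr^{Z'}(p\cdot(1_A\x h)). \]
\item[(c)] $(U,f)\approx(I,g)$ if and only if $\Tr^U(f)=g$.
\item[(d)] Exchange holds if and only if $t\ov W\approx t\un W$ for all $t$
  and $W$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For a context $K$ as above, we have
\begin{align*}
K[h\cdot t\cdot g]&=\tr^V\big(y(1_W\x h)\cdot(W\x t)\cdot(1_W\x g)x\big),\\
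K[X'\x t]&=\tr^V\big(y\cdot((W\x X')\x t)\cdot x\big),\\
K[\tr^Zt]&=\tr^{V\x Z}\big((y\x 1_Z)\cdot(W\x t)\cdot(x\x 1_Z)\big).
\end{align*}
Each is of the form $K'[t]$ with $K'$ independent of $t$. The last two
operations reduce to the first two by \eqref{L1}.

(b) Let $p=(U,f)$ and $F=(y\x 1_{Z'\x U})(1_W\x f)(x\x 1_{Z\x U})$. In the
context $K$, the two sides have the values
\[
\Tr^{V\x Z\x U}((1_{Y\x V}\x h\x 1_U)F)\quad\text{and}\quad
\Tr^{V\x Z'\x U}(F(1_{X\x V}\x h\x 1_U)).
\]
These are Kleene equal by dinaturality.

(c) If $(U,f)\approx(I,g)$, the trivial context and vanishing~I give
$\Tr^U(f)=g$. Conversely, assume $\Tr^U(f)=g$. By strength and naturality,
$(y\x 1_U)(1_W\x f)(x\x 1_U)$ has trace $y(1_W\x g)x$ over $U$. Hence
vanishing~II gives
$\val K[(U,f)]\simeq\Tr^V(y(1_W\x g)x)\simeq\val K[(I,g)]$.

(d) The exchange axiom compares $t\ov W$ and $t\un W$ in the contexts whose
first object is $I$. By the first equation of \eqref{L2}, for $\ov$ and for
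$\un$, a general context reduces to one of these when $t$ is replaced by a
loop $X'\x t$.
\end{proof}

\subsection{Yanking implies exchange}

Birman and Wrinkle \cite[proof of Lemma 1]{BW} realize an exchange move on
a closed braid by one stabilization, a braid isotopy and one
destabilization. We carry out these steps on loops, checking that each
application of vanishing~II has its inner trace defined.

\begin{proposition}\label{prop-exchange}
Suppose that for each $U$, at least one of $\kappa_U$ and $\bar\kappa_U$ is
defined and invertible. Then exchange holds.
\end{proposition}

\begin{proof}
Fix $t=(U,f):A\to B$ and $W$. After reversing the braiding if necessary, we
may assume that $\kappa=\kappa_U$ is defined and invertible. Put
$g=f(1_A\x\kappa^{-1})$ and $m=c_{U,W}c_{W,U}:W\x U\to W\x U$, and define
\begin{align*}
G&=(1_B\x c_{U,W})(g\x 1_W)(1_A\x c_{W,U}),\\
H&=(1_B\x c_{U,W}\x 1_U)(g\x m^{-1})(1_A\x c_{W,U}\x 1_U).
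\end{align*}
Thus $H:A\x W\x U\x U\to B\x W\x U\x U$. Naturality of $c_{W\x U,U}$ and of
$c_{U,W\x U}$ with respect to $m^{-1}$ gives
\begin{align*}
(1_U\x m^{-1})(c_{W,U}\x 1_U)(1_W\x c_{U,U})
 &=(c_{W,U}\x 1_U)(1_W\x c_{U,U})(m^{-1}\x 1_U),\\
(1_W\x c_{U,U})(c_{U,W}\x 1_U)(1_U\x m^{-1})
 &=(m^{-1}\x 1_U)(1_W\x c_{U,U})(c_{U,W}\x 1_U).
\end{align*}
Consequently
\begin{align*}
H_1:=H(1_{A\x W}\x c_{U,U})&=(G\x 1_U)(1_{A\x W}\x c_{U,U})(1_A\x m^{-1}\x 1_U),\\
H_2:=(1_{B\x W}\x c_{U,U})H&=(1_B\x m^{-1}\x 1_U)(1_{B\x W}\x c_{U,U})(G\x 1_U).
\end{align*}
By strength and naturality, both have a trace over the last factor $U$:
\begin{align*}
\Tr^U(H_1)&=G(1_{A\x W}\x\kappa)(1_A\x m^{-1})=\big(g(1_A\x\kappa)\big)^o_W=f^o_W,\\
\Tr^U(H_2)&=(1_B\x m^{-1})(1_{B\x W}\x\kappa)G=\big((1_B\x\kappa)g\big)^u_W.
\end{align*}
Parts (a) and (c) of Lemma~\ref{lem-approx} now give
$(U\x U,H_i)\approx(U,\Tr^U(H_i))$. Part (b) gives
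$(U\x U,H_1)\approx(U\x U,H_2)$ and $(U,(1_B\x\kappa)g)\approx(U,f)$.
Therefore
\[
t\ov W\approx(U\x U,H_1)\approx(U\x U,H_2)
\approx(U,(1_B\x\kappa)g)\un W\approx t\un W.\qedhere
\]
\end{proof}

\subsection{$\TC$ is a category}

For the rest of Section~\ref{sec-completion} we assume exchange.

\begin{definition}
$\TC$ has the same objects as $\cC$, and its morphisms are the
$\approx$-classes of loops. The composite of $s=(U,f):A\to B$ and
$t=(V,g):B\to C$ is
\begin{equation}\label{eq-comp1}
t\circ s=\tr^V(g\cdot(s\ov V)).
\end{equation}
\end{definition}

\begin{lemma}\label{lem-cat}
With this notation,
\begin{equation}\label{eq-comp2}
t\circ s\approx\tr^U((t\ov U)\cdot f).
\end{equation}
Composition preserves $\approx$ and makes $\TC$ a category. Moreover, for
loops of the appropriate types,
\begin{gather}
X\x(t\circ s)=(X\x t)\circ(X\x s),\qquad
(t\circ s)\ov W=(t\ov W)\circ(s\ov W),\label{C1}\\
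(\tr^Zp)\circ s=\tr^Z(p\circ(s\ov Z)),\qquad
r\circ\tr^Zp\approx\tr^Z((r\ov Z)\circ p).\label{C2}
\end{gather}
\end{lemma}

\begin{proof}
Let $F=(g\x 1_U)(1_B\x c_{U,V})(f\x 1_V)$. Unfolding the definitions,
\[
t\circ s=(V\x U,\,F(1_A\x c_{U,V}^{-1})),\qquad
\tr^U((t\un U)\cdot f)=(U\x V,\,(1_C\x c_{U,V}^{-1})F).
\]
These are equivalent by Lemma~\ref{lem-approx}(b), and exchange then gives
\eqref{eq-comp2}. By Lemma~\ref{lem-approx}(a), composition preserves
$\approx$ in $s$ because of \eqref{eq-comp1}, and in $t$ because of
\eqref{eq-comp2}.

The first equation of \eqref{C1} follows from \eqref{L0} and \eqref{L2}. For
the second, we use \eqref{L4} and \eqref{L2}, and then \eqref{L3}:
\begin{align*}
(t\circ s)\ov W
&=\tr^V\big((1_C\x c_{V,W})(g\x 1_W)\cdot(s\ov(V\x W))\cdot(1_A\x c_{V,W}^{-1})\big)\\
&=\tr^V\big(g^o_W\cdot(s\ov(W\x V))\big)=(t\ov W)\circ(s\ov W).
\end{align*}
For \eqref{C2}, write $p=(Y,k)$. Both sides of the first equation are
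$\tr^{Z\x Y}(k\cdot(s\ov(Z\x Y)))$. By \eqref{eq-comp2}, both sides of the
second are equivalent to $\tr^{Z\x Y}((r\ov(Z\x Y))\cdot k)$.

If $h$ is a morphism of $\cC$, then \eqref{eq-comp1} gives
$h\circ s=h\cdot s$, $t\circ h=t\cdot h$, and
$(h\cdot t)\circ s=h\cdot(t\circ s)$. In particular, the identities of $\cC$
are identities in $\TC$. Finally, for $r=(Z,h)$, equations \eqref{C2} and
\eqref{C1} give
\[
(r\circ t)\circ s=\tr^Z\big(h\cdot((t\ov Z)\circ(s\ov Z))\big)
=\tr^Z\big(h\cdot((t\circ s)\ov Z)\big)=r\circ(t\circ s).\qedhere
\]
\end{proof}

\subsection{$\TC$ is braided monoidal}

\begin{lemma}\label{lem-mon}
$\TC$ is a strict braided monoidal category, with $1_X\x t=X\x t$ and
$t\x 1_W=t\ov W$. Its tensor on objects and its braiding are those of $\cC$.
\end{lemma}

\begin{proof}
By \eqref{C1}, $X\x(-)$ and $(-)\ov W$ are functors. For $s:A\to B$ and
$t=(V,g):C\to D$, equations \eqref{L3} and \eqref{eq-comp2} give
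\begin{align*}
(B\x t)\circ(s\ov C)&=\tr^V\big((1_B\x g)\cdot(s\ov(C\x V))\big)\\
&=\tr^V\big((s\ov(D\x V))\cdot(1_A\x g)\big)\approx(s\ov D)\circ(A\x t).
\end{align*}
So these functors combine to a bifunctor. It suffices to check its
associativity and unit laws when all arguments but one are identities.
These cases are given by \eqref{L2}, together with
$X\x(X'\x t)=(X\x X')\x t$ and $I\x t=t$.

The first equation of \eqref{L1} says that $c$ is natural in its first
variable with respect to all loops. The second equation, together with
$t\un W\approx t\ov W$, says the same of the second variable. The other
axioms for a braiding are equations between morphisms of $\cC$, and are
inherited.
\end{proof}

\subsection{$\TC$ is totally traced}

\begin{lemma}\label{lem-traced}
The operations $\tr^V$ form a total right trace on $\TC$.
\end{lemma}

\begin{proof}
They are well defined by Lemma~\ref{lem-approx}(a). The vanishing axioms
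are in \eqref{L0}, and naturality is \eqref{C2}. Strength holds by
\eqref{L0} when the left factor is an identity, and then in general by
naturality. For dinaturality, let $p:A\x V\to B\x V'$ and
$r=(Z,h):V'\to V$. By \eqref{eq-comp1}, Lemma~\ref{lem-approx}(b) and
\eqref{eq-comp2},
\begin{align*}
\tr^V((B\x r)\circ p)&=\tr^{V\x Z}\big((1_B\x h)\cdot(p\ov Z)\big)\\
&\approx\tr^{V'\x Z}\big((p\ov Z)\cdot(1_A\x h)\big)
\approx\tr^{V'}(p\circ(A\x r)).\qedhere
\end{align*}
\end{proof}

\subsection{An embedding of $\cC$ in $\TC$}

\begin{proposition}\label{prop-N}
The functor $N:\cC\to\TC$ that is the identity on objects and sends $f$ to
the class of $(I,f)$ is a braided embedding.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem-cat} and~\ref{lem-mon}, $N$ is a strict braided monoidal
functor. We have $\tr^U(Nf)=(U,f)$, so Lemma~\ref{lem-approx}(c) is
condition \eqref{eq-induced}. Its case $U=I$ shows that $N$ is faithful.
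\end{proof}

\section{Representation theorem for braided partial traces}

\begin{theorem}\label{thm-main}
Let $\cC$ be a braided monoidal category with a partial right trace.
\begin{itemize}
\item[(a)] $\cC$ has a braided embedding in a braided category with a total
  right trace if and only if it satisfies exchange. This is the case
  whenever each object has a curl that is defined and invertible.
\item[(b)] $\cC$ has a braided embedding in a tortile category if and only
  if it satisfies exchange and double yanking.
\item[(c)] Every partially traced balanced category has a balanced
  embedding in a tortile category.
\end{itemize}
\end{theorem}

\begin{proof}
We may take $\cC$ to be strict, transporting the trace along an equivalence
by Proposition~\ref{prop-sub}. The conditions in (a) and (b) are necessary
by Lemma~\ref{lem-nec}. The rest of (a) follows from
Lemma~\ref{lem-traced} and Propositions~\ref{prop-N}
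and~\ref{prop-exchange}.

Assume exchange and double yanking. Since $N$ preserves the trace and is
the identity on objects, $\TC$ satisfies double yanking. So its curls
satisfy $\kappa_U\bar\kappa_U=1$, by Lemma~\ref{lem-nec}(b). By
Lemma~\ref{lem-curl}, $\kappa$ is natural. In particular $\kappa_U$ commutes
with $\bar\kappa_U$, so the two are mutually inverse. The same lemma now
shows that $\kappa$ is a twist on $\TC$, and yanking holds for this twist
by definition. Composing $N$ with the functor of Theorem~\ref{thm-jsv}
proves (b).

In the situation of (c), exchange holds by Proposition~\ref{prop-exchange},
and double yanking holds by Lemma~\ref{lem-nec}(b). The embedding just
constructed is balanced, because $N\theta_U=N\Tr^U(c_{U,U})$ is the curl
$\kappa_U$ of $\TC$.
\end{proof}

If $\cC$ is symmetric and $\theta=1$, then the same holds for $\TC$, and we
recover the representation theorem of \cite{MSS}. By
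Proposition~\ref{prop-indep}, the exchange condition in (a) cannot be
omitted.

\begin{corollary}
The partially traced balanced categories are exactly the balanced
categories whose trace is induced along a faithful balanced functor to a
tortile category.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm-main}(c) with Proposition~\ref{prop-sub}, noting
that yanking passes to the induced trace.
\end{proof}

\begin{corollary}
Let $e$ and $e'$ be expressions formed from composition, tensor, braiding,
twist and trace that are equal in all tortile categories. Then they are
equal in a partially traced balanced category whenever both are defined.
If $e'=\Tr^U(e'')$, and $e$ and $e''$ are defined, then $e'$ is defined.
\end{corollary}

\begin{proof}
The first claim holds because the embedding is faithful and preserves the
operations. The second holds because it reflects the trace.
\end{proof}

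\section{Partial traces without a braiding}

It is natural to hope that every monoidal category with a partial right
trace embeds in one with a total right trace. We first give a
counterexample. We then show that the embeddable partial traces have no
finite axiomatization.

\subsection{Categories with seven objects}

\begin{definition}
Let $p:M\to P$ and $q:M\to Q$ be zero preserving homomorphisms of monoids
with zero. The strict monoidal category $\cA(p,q)$ has the objects
\[ I,\quad A,\quad U,\quad W,\quad AU,\quad AW,\quad O. \]
The unit is $I$. We put $A\x U=AU$ and $A\x W=AW$, and every other product
of two objects different from $I$ is $O$. The endomorphism monoids are
\begin{gather*}
\End(A)=M,\qquad\End(AU)=P,\qquad\End(AW)=Q,\\
\End(I)=\End(U)=\End(W)=\{0,1\},\qquad \End(O)=\{0\}.
\end{gather*}
Between distinct objects there is only a zero morphism, and any composite
with a zero morphism is zero. On morphisms, $1_I$ is a unit for the tensor,
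$m\x 1_U=p(m)$ and $m\x 1_W=q(m)$ for $m\in M$, and all other tensor
products are zero.
\end{definition}

The tensor is functorial: zero morphisms are absorbing, and each map
$\End(X)\times\End(Y)\to\End(X\x Y)$ is a homomorphism. It is associative,
since any product of three objects different from $I$ is $O$.

\begin{proposition}
There is a finite monoidal category with a partial right trace that has no
faithful, trace preserving monoidal functor to a category with a total
right trace.
\end{proposition}

\begin{proof}
Let $P=\{0,1,a,b,f\}$, where $fa=b$ and every other product of two elements
different from $1$ is $0$. Let $p$ be the inclusion of $M=\{0,1,a,b\}$, and
let $q:M\to Q=\{0,1,b\}$ be the quotient that sends $a$ to $0$. On
$\cA(p,q)$, let $\Tr^I$ be the identity, and let $\Tr^V$ be constantly zero
for $V\neq I,U$. Let $\Tr^U$ send zero morphisms to zero and $m\x 1_U$ to
$m$, for $m\in M$. It is undefined on the two remaining morphisms, $1_U$
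and $f$.

We check the axioms. Every trace sends zero to zero, so we may ignore zero
morphisms. Vanishing~I holds by definition. Naturality, dinaturality and
strength are trivial for the trace over $I$, and read $0=0$ for the trace
over $V\neq I,U$. For the trace over $U$, naturality holds because $p$ is a
homomorphism. Dinaturality holds because $\End(U)=\{0,1\}$. Strength holds
because $g\x m$ and $g\x m\x 1_U$ are zero unless $g=1_I$.

It remains to compare $\Tr^Z(\Tr^V(h))$ with $\Tr^{Z\x V}(h)$, when
$Z,V\neq I$ and $\Tr^V(h)$ is defined. The latter is zero, since
$Z\x V\neq I,U$. The former is zero if $Z\neq U$. If $Z=U$, then $Z\x V=O$,
so $h$ is zero and both traces are zero.

Now take a trace preserving monoidal functor to a category with a total
right trace, and compute in that category. There $t=\Tr^U(f):A\to A$
exists. Naturality gives $ta=\Tr^U(b\x 1_U)=b$, and likewise $t0=0$, where
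$0$ denotes the image of $0\in M$. Since $a\x 1_W=0\x 1_W$, we get
\[
b\x 1_W=(t\x 1_W)(a\x 1_W)=(t\x 1_W)(0\x 1_W)=0\x 1_W.
\]
As $b\neq0$ in $Q$, the functor is not faithful.
\end{proof}

\subsection{A pivotal category of graphs}

Let $\cG$ be the following monoidal category. Its objects are the directed
graphs on the vertices $1,2,3,4$, with any number of edges. A morphism is a
relation between the edge sets that relates only edges with the same source
and the same target. The edges of $X\x Y$ are the paths $(e,e')$ with $e$ in
$X$ and $e'$ in $Y$, and the unit has one edge from each vertex to itself.

Reversing all edges gives a two-sided dual. Its units and counits relate
each path consisting of an edge and its reverse to the unit edge at its
base point. This makes $\cG$ pivotal. In the canonical right trace,
$\Tr^U(R)$ relates $a$ to $b$ if and only if $R$ relates $(a,u)$ to $(b,u)$
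for some edge $u$ of $U$.

\begin{lemma}\label{lem-model}
Let $S$ be a monoid with zero, $0\neq1$. Let $M$, $P$ and $Q$ be submonoids
containing $0$, with inclusions $p:M\to P$ and $q:M\to Q$. Then there is a
faithful monoidal functor $F:\cA(p,q)\to\cG$ whose induced trace satisfies
$\Tr^U(1_{AU})=1_A$.
\end{lemma}

\begin{proof}
Let $FA$ have the edge set $S\setminus\{0\}$, with all edges from $1$ to $2$.
Let $FU$ have a single edge, from $2$ to $3$, and let $FW$ have a single
edge, from $2$ to $4$. Put $F(AU)=FA\x FU$ and $F(AW)=FA\x FW$, let $FI$ be
the unit, and let $FO$ be empty. Whenever $X\x Y=O$, the graph $FX\x FY$ is
empty, so $F$ respects the tensor of objects.

The edge sets of $FA$, $F(AU)$ and $F(AW)$ are copies of $S\setminus\{0\}$.
We send an element $s$ of $M$, $P$ or $Q$ to the partial function
$z\mapsto sz$, defined when $sz\neq0$. Zero morphisms go to empty relations,
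and identities to identities. This respects composition and tensor, and
evaluation at $z=1$ shows that it is faithful. The last claim follows from
the formula for the trace in $\cG$.
\end{proof}

\subsection{Undecidability}

A \emph{finite structure} is a strict monoidal category with finitely many
morphisms, together with arbitrary partial functions $\Tr^U_{A,B}$, all
given by tables. It is \emph{representable} if its trace is induced along a
faithful monoidal functor to $\cG$. It is \emph{extendable} if it has a
faithful monoidal functor to a category with a total right trace that
preserves all defined traces. A representable structure is extendable, and
it satisfies Definition~\ref{def-partial} by Proposition~\ref{prop-sub}.

\begin{theorem}\label{thm-undec}
Let $\cK$ be a class of finite structures that contains all representable
structures with seven objects, and contains only extendable structures.
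Then membership in $\cK$ is undecidable.
\end{theorem}

The passage from a word problem to a finite search in the following proof
is the method of Evans \cite{Eva}. As in \cite{Sap,Jac}, the word problem is
encoded in two finite monoids with a common submonoid. Our equations are
chosen so that they survive the trace, which need not preserve products.

\begin{proof}
By the theorem of Markov and Post \cite{Post}, there is a finitely
presented monoid $G=\langle\Sigma\mid\Pi\rangle$ with undecidable word
problem. Let $u_0,v_0$ be words over $\Sigma$. Let $n\geq1$ bound their
lengths and the lengths of both sides of each relation in $\Pi$. Below, $x$
ranges over $\Sigma$, $w$ ranges over the words of length at most $n$, and
the superscripts $i,j$ are read modulo $2$.

A \emph{solution} in a finite structure consists of objects $A,U_0,U_1$ and
morphisms
\[
a^{i,j}_w\in\End(A),\qquad l^i_x,\ r^i_x\in\End(A\x U_i)
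\]
such that:
\begin{itemize}
\item[(i)] $\Tr^{U_0}(1_{A\x U_0})=1_A$;
\item[(ii)] $l^i_x\,(a^{i+1,j}_w\x 1_{U_i})=a^{i,j}_{xw}\x 1_{U_i}$
  whenever $|w|<n$;
\item[(iii)] $(a^{i,j+1}_w\x 1_{U_j})\,r^j_x=a^{i,j}_{wx}\x 1_{U_j}$
  whenever $|w|<n$;
\item[(iv)] $a^{i,j}_u=a^{i,j}_v$ for each relation $(u,v)\in\Pi$;
\item[(v)] $a^{0,0}_{u_0}\x 1_{U_1}\neq a^{0,0}_{v_0}\x 1_{U_1}$.
\end{itemize}

\medskip\noindent
\emph{Claim 1. If $u_0=v_0$ in $G$, then no extendable structure has a
solution.}

Suppose that one does. Apply a faithful trace preserving functor to a
category with a total right trace, so that (i)--(v) hold in that category.
In its monoid $\End(A\x U_1)$, put
\begin{gather*}
\alpha^{i,j}_w=a^{i,j}_w\x 1_{U_1},\qquad L^1_x=l^1_x,\qquad R^1_x=r^1_x,\\
L^0_x=\Tr^{U_0}(l^0_x)\x 1_{U_1},\qquad R^0_x=\Tr^{U_0}(r^0_x)\x 1_{U_1}.
\end{gather*}
For $|w|<n$ we then have
\begin{equation}\label{eq-head}
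L^i_x\,\alpha^{i+1,j}_w=\alpha^{i,j}_{xw},\qquad
\alpha^{i,j+1}_w\,R^j_x=\alpha^{i,j}_{wx}.
\end{equation}
For $L^1_x$ and $R^1_x$, these are (ii) and (iii). For $L^0_x$ and $R^0_x$,
take the trace of (ii) and (iii) over $U_0$. Naturality and (i) give
$\Tr^{U_0}(l^0_x)\,a^{1,j}_w=a^{0,j}_{xw}$ and
$a^{i,1}_w\,\Tr^{U_0}(r^0_x)=a^{i,0}_{wx}$, and we tensor these with
$1_{U_1}$.

For arbitrary words $y=y_1\cdots y_k$ and $z=z_m\cdots z_1$, define
\[
E(y,w,z)=L^0_{y_1}L^1_{y_2}\cdots L^{k-1}_{y_k}\;\alpha^{k,m}_w\;
R^{m-1}_{z_m}\cdots R^1_{z_2}R^0_{z_1}.
\]
By \eqref{eq-head}, $E(yx,w,z)=E(y,xw,z)$ and $E(y,w,xz)=E(y,wx,z)$ whenever
$|w|<n$. Writing $\epsilon$ for the empty word, it follows that
\[
E(y,w,z)=E(yw,\epsilon,z),\qquad
E(yx,\epsilon,z)=E(y,x,z)=E(y,\epsilon,xz).
\]
Hence $E(y,w,z)$ depends only on the word $ywz$. By (iv), it is unchanged
when a relation of $\Pi$ is applied to this word. So it depends only on the
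image of $ywz$ in $G$. In particular,
$\alpha^{0,0}_{u_0}=E(\epsilon,u_0,\epsilon)=E(\epsilon,v_0,\epsilon)
=\alpha^{0,0}_{v_0}$, contradicting (v).

\medskip\noindent
\emph{Claim 2. If $u_0\neq v_0$ in $G$, then there is a solution in a
representable structure with seven objects and at most $49+3(2+16d)$
morphisms, where $d$ is the number of words of length at most $n+2$.}

Let $\Lambda=\{\lambda_0,\lambda_1,\rho_0,\rho_1\}$. Let $S$ be the monoid
$(\Lambda\times G\times\Lambda)\cup\{0,1\}$, in which
$(\mu,g,\nu)(\nu',h,\xi)$ is $(\mu,gh,\xi)$ if $\nu=\nu'$ and is $0$
otherwise. Put
\[
a^{i,j}_w=(\lambda_i,w,\rho_j),\qquad
l^i_x=(\lambda_i,x,\lambda_{i+1}),\qquad
r^j_x=(\rho_{j+1},x,\rho_j).
\]
Let $M$ consist of $0$, $1$ and the elements $a^{i,j}_w$. It is a submonoid,
since any two of the $a^{i,j}_w$ have product $0$. Let $P$ be generated by
$M$ and all $l^0_x,r^0_x$, and let $Q$ be generated by $M$ and all
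$l^1_x,r^1_x$.

In $P$, and likewise in $Q$, a product of two of the listed triples can be
nonzero only if it has the form $la$ or $ar$. So a nonzero product of them
has at most three factors, and its component in $G$ is represented by a word
of length at most $n+2$. Hence $M$, $P$ and $Q$ have at most $2+16d$
elements each. The category $\cA(p,q)$ formed from the two inclusions has
$49+|M|+|P|+|Q|$ morphisms. Give it the induced trace of
Lemma~\ref{lem-model}, and take $U_0=U$ and $U_1=W$. Condition (i) holds by
that lemma, conditions (ii)--(iv) are equations in $S$, and (v) holds
because $u_0\neq v_0$ in $G$. This proves Claim 2.

\medskip
By the two claims, $u_0\neq v_0$ in $G$ if and only if some member of $\cK$
within the size bound of Claim 2 has a solution. We can list all tables
within this bound and search each for a solution. A decision procedure for
$\cK$ would therefore solve the word problem of $G$.
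\end{proof}

\begin{corollary}
It is undecidable whether a finite monoidal category with seven objects and
a partial right trace embeds in a category with a total right trace. The
same is true for embeddings in a pivotal category. Both statements remain
true if the functor is not required to reflect the trace.
\end{corollary}

\begin{proof}
The axioms of Definition~\ref{def-partial} can be checked on a finite
structure. In each case, the structures that satisfy them and have an
embedding of the stated kind form a class $\cK$ as in
Theorem~\ref{thm-undec}.
\end{proof}

\begin{corollary}
No finite list of first-order or second-order axioms characterizes the
partial traces that are induced from total right traces, or those induced
from pivotal categories, even among finite categories.
\end{corollary}

\begin{proof}
Such axioms could be checked on a finite structure.
\end{proof}

\section{Discussion and future work}

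In the symmetric case, a subcategory of a traced category can be recognized
from its inherited partial trace by a short list of axioms. We have shown
that this remains true with a braiding, and fails without one. The reason
is visible in \eqref{L1}. A braiding lets us write $\Tr^U(f)\x 1_W$ as a
single trace, and hence reduce every traced expression to one loop, whose
value can be tested in $\cC$. Without it, undefined traces can accumulate
inside $\End(A\x W)$, and Theorem~\ref{thm-undec} uses them as the tape of a
computation.

The proof of Theorem~\ref{thm-undec} uses only the naturality of the total
trace in Claim 1, and produces a pivotal model in Claim 2. It therefore
applies to any notion of total trace that is natural and is possessed by
pivotal categories, including the two-sided planar traces of \cite{Sel}.

We leave two smaller questions open. We have not determined whether double
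yanking, together with its mirror image, implies exchange when the
individual curls are undefined. We also do not know whether every braided
category with a partial right trace embeds in a totally traced category, if
the target is allowed to have no braiding.

\begin{thebibliography}{99}

\bibitem{Bag} M.~Bagnol. Representation of partial traces. In
\emph{MFPS XXXI}, Electron. Notes Theor. Comput. Sci. 319, 2015.

\bibitem{BM} J.~S. Birman and W.~W. Menasco. Studying links via closed
braids IV: composite links and split links. \emph{Invent. Math.},
102:115--139, 1990.

\bibitem{BW} J.~S. Birman and N.~C. Wrinkle. On transversally simple knots.
\emph{J. Differential Geom.}, 55:325--354, 2000. arXiv:math/9910170.

\bibitem{Eva} T.~Evans. Embeddability and the word problem.
\emph{J. London Math. Soc.}, 28:76--80, 1953.

\bibitem{HS} E.~Haghverdi and P.~J. Scott. Towards a typed Geometry of
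Interaction. \emph{Math. Structures Comput. Sci.}, 20:473--521, 2010.

\bibitem{Jac} M.~Jackson. The embeddability of ring and semigroup amalgams
is undecidable. \emph{J. Austral. Math. Soc. Ser. A}, 69:272--286, 2000.

\bibitem{JS} A.~Joyal and R.~Street. Braided tensor categories.
\emph{Adv. Math.}, 102:20--78, 1993.

\bibitem{JSV} A.~Joyal, R.~Street, and D.~Verity. Traced monoidal
categories. \emph{Math. Proc. Cambridge Philos. Soc.}, 119:447--468, 1996.

\bibitem{KSW} P.~Katis, N.~Sabadini, and R.~F.~C. Walters. Feedback, trace
and fixed-point semantics. \emph{Theor. Inform. Appl.}, 36:181--194, 2002.

\bibitem{MSS} O.~Malherbe, P.~J. Scott, and P.~Selinger. Partially traced
categories. \emph{J. Pure Appl. Algebra}, 216:2563--2585, 2012.
arXiv:1107.3608.

\bibitem{Post} E.~L. Post. Recursive unsolvability of a problem of Thue.
\emph{J. Symbolic Logic}, 12:1--11, 1947.

\bibitem{Sap} M.~V. Sapir. Algorithmic problems for amalgams of finite
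semigroups. \emph{J. Algebra}, 229:514--531, 2000.

\bibitem{Sel} P.~Selinger. A survey of graphical languages for monoidal
categories. In \emph{New Structures for Physics}, Lecture Notes in Physics
813, pages 289--355. Springer, 2011. arXiv:0908.3347.

\end{thebibliography}

\end{document}
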